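\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}

\begin{document}

\title[Realizing Covers and Critical Values of Random Surfaces]{Realizing Covers by Discrete Homotopy and\\ Critical Values of Random Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which covering maps arise as $\eps$-covers. For arbitrary compatible metrics on a Peano continuum, every connected regular cover arises; this disproves a conjecture of Conant et al. For geodesic metrics on a semilocally simply connected Peano continuum we give a necessary and sufficient topological condition. A closed orientable surface of genus $g$ has only finitely many geodesic $\eps$-covers up to homeomorphism, and the largest size of its covering spectrum is $g^{2+o(1)}$. The lower bound comes from a phase transition analogous to Gromov's density one-half theorem. For a random hyperbolic surface of genus $g$, the quotient of the fundamental group by all loops shorter than $c\log g$ is infinite and hyperbolic if $c<2$, and trivial if $c>2$. The corresponding statement holds for random regular graphs.
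\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The discrete homotopy theory of Berestovskii and Plaut (\cite{BP}) assigns to a connected metric space $X$ and a scale $\eps>0$ a regular covering map $\varphi_\eps:X_\eps\to X$, the \textit{$\eps$-cover}, with deck group $\pi_\eps(X)$. The scales at which this cover changes make up the \textit{critical spectrum} $Cr(X)$. For compact geodesic spaces these are, up to a factor of $\frac32$, the $\delta$-covers and the covering spectrum of Sormani and Wei (\cite{SW}, \cite{PW2}). If $X$ is also semilocally simply connected, then $\pi_\eps(X)=\pi_1(X)/N(3\eps)$, where $N(L)$ is the normal closure of the loops of length less than $L$.

Conant, Curnutte, Jones, Plaut, Pueschel, Walpole and Wilkins (\cite{C}) ask how much of this structure is topological. Given a Peano continuum, which of its connected covers are $\eps$-covers for some compatible metric, and which for some geodesic metric? We call the latter \textit{geodesic $\eps$-covers}. They conjecture that no metric on the circle produces an $n$-fold cover with $1<n<\infty$, and they point to the lack of methods for showing that a cover is not a geodesic $\eps$-cover.

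Plaut (\cite{P}) later proved the statement about the circle for the covers defined by chained entourages. He also showed that on a compact smooth manifold of dimension at least $3$, the normal closure of any finite subset of $\pi_1$ gives a geodesic $\eps$-cover; see \cite{SGS} for a related construction. Surfaces were left open.

Our first result is that arbitrary metrics are subject to no restriction at all.

\begin{theorem}\label{all}
Let $X$ be a Peano continuum and let $p:Y\to X$ be a regular covering map with $Y$ connected. Then $p$ is equivalent to an $\eps$-cover for some compatible metric on $X$.
\end{theorem}

\noindent In particular the conjecture is false. The deck group in Theorem \ref{all} need not be finitely presented.

Geodesic metrics meet one obstruction: $k$ short loops cannot be cut up and reassembled into $k$ long ones. We call this operation \textit{splicing}. The precise notion (Definition \ref{splicedef}) involves no metric.

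\begin{theorem}\label{criterion}
Let $X$ be a semilocally simply connected Peano continuum. A normal subgroup $N$ of $\pi_1(X)$ corresponds to a geodesic $\eps$-cover if and only if it is the normal closure of a set of cycles, in some finite connected graph $\Gamma\subset X$, that cannot be spliced out of $N$.
\end{theorem}

\noindent In dimension at least $3$ loops can be made disjoint, and the obstruction disappears. On surfaces it is severe.

\begin{theorem}\label{surfaces}
Let $\Sigma$ be the closed orientable surface of genus $g\geq1$.
\begin{enumerate}
\item[\emph{1)}] Up to homeomorphisms of $\Sigma$, there are only finitely many geodesic $\eps$-covers of $\Sigma$.
\item[\emph{2)}] Every geodesic metric on $\Sigma$ has at most $Cg^2$ critical values, where $C$ is an absolute constant.
\item[\emph{3)}] For every $\eta>0$ and all large $g$, some hyperbolic metric on $\Sigma$ has at least $g^{2-\eta}$ critical values.
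\end{enumerate}
\end{theorem}

Part 3 requires almost $g^2$ short loops, each of which imposes a new relation on a group with only $2g$ generators. We find them by showing that the $\eps$-groups of random spaces survive to very large scales.

We consider two models. The first is a uniformly random $(q+1)$-regular graph on $n$ vertices with edges of length $1$, where $q\geq2$ is fixed. The second is a Weil--Petersson random closed hyperbolic surface of genus $n$, and for it we put $q=e$. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{random}
Let $X$ be a random regular graph or a random hyperbolic surface, and fix $c>0$. With high probability, the group $\pi_1(X)/N(c\log_q n)$ is infinite and word hyperbolic if $c<2$, and trivial if $c>2$. In particular,
\[
\max Cr(X)=\bigl(\tfrac23+o(1)\bigr)\log_q n .
\]
\end{theorem}

\noindent Gromov's bound says that loops of length at most twice the diameter generate the fundamental group. A random regular graph has diameter $(1+o(1))\log_q n$, so for it this bound is asymptotically sharp, even for normal generation.

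Theorem \ref{random} is a geometric counterpart of Gromov's theorem on random groups (\cite{G}, \cite{O}), and of the theorems of Babson--Hoffman--Kahle and Babson on random $2$-complexes and clique complexes (\cite{BHK}, \cite{Ba}). We follow their strategy of proving an isoperimetric inequality for small diagrams and then applying a local-to-global principle. In our setting the relators are not chosen independently. They are all of the short loops, they have all lengths up to $c\log_q n$, and they satisfy many local relations among themselves. We handle this with a deterministic result, Theorem \ref{linear}, whose proof rests on an exchange argument for shortest cycle bases.

\begin{remark}
Theorem \ref{criterion} does not treat continua that fail to be semilocally simply connected. We also do not decide the case $c=2$ of Theorem \ref{random}, or whether the order $g^2$ in Theorem \ref{surfaces} is attained exactly.
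\end{remark}

\section{Background on Chains, Area and Graphs}

We use the terminology of \cite{C}. An \textit{$\eps$-chain} is a finite sequence of points with consecutive distances less than $\eps$. A \textit{basic move} adds or removes one point, keeping the endpoints and the chain condition. The space $X_\eps$ consists of the $\eps$-chains from a base point, modulo basic moves. Geodesics are minimizing, except in the phrase ``closed geodesic.''

Every Peano continuum has a compatible geodesic metric, by the Bing--Moise Theorem. Moreover, a compatible geodesic metric on a subcontinuum extends to one on the whole space (\cite{Bi}, \cite{D}).

Let $X$ be compact, geodesic and semilocally simply connected. Then $X_\eps$ is the connected cover corresponding to $N(3\eps)$ (\cite{PW1}, \cite{PW2}). Indeed, if consecutive points of a chain are joined by geodesics, a basic move alters the path by a loop shorter than $3\eps$, and any such loop can be trisected. There are finitely many subgroups $N(L)$, and $\eps$ is critical exactly when $N(3\eps)\neq N(L)$ for all $L>3\eps$. If compact geodesic spaces $X_i$ converge to $X$ in the Gromov--Hausdorff sense, then each critical value of $X$ is a limit of critical values of the $X_i$ (\cite[Section 8]{SW}).

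An $\eps$-loop is an edge loop in the $2$-dimensional Rips complex, whose simplices are the sets of at most three points with diameter less than $\eps$. Its \textit{area} is the least number of triangles in a van Kampen diagram for it, and is infinite if the loop is not $\eps$-null. A basic move changes area by at most $1$. If an $\eps$-chain cuts a loop into two loops, the area of the loop is at most the sum of their areas. We use Papasoglu's form of Gromov's local-to-global principle.

\begin{theorem}[\cite{Pa}; see also {\cite[Appendix A]{O}}]\label{papa}
Let $K$ be a positive integer. Suppose that in a simply connected simplicial $2$-complex, every loop whose area $A$ lies in $[K^2/2,240K^2]$ has length $m$ satisfying $m^2\geq2\cdot10^4A$. Then every loop of length $m$ and area $A\geq K^2$ satisfies $A\leq Km$.
\end{theorem}

Our graphs are locally finite, have edge lengths bounded below, and carry the path metric. We write $|B|$ for the total length of a finite graph $B$ and $\beta(B)$ for its first Betti number. A \textit{cycle} is an embedded circle. The \textit{cycle space} is $H_1(B;\mathbb Z/2)$, and its elements are regarded as sets of edges; each is an edge-disjoint union of cycles. A closed edge path that is not a cycle is a product of conjugates of strictly shorter cycles.

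A \textit{geodesic graph} in $X$ is an embedded finite connected graph whose edges are geodesics.

\begin{lemma}\label{graph}
Given $k$ pairs of points in a geodesic space, one can join each pair by a geodesic so that the union is a finite graph with geodesic edges. The number of edges is bounded in terms of $k$.
\end{lemma}

\begin{proof}
Suppose the first $k-1$ geodesics form such a graph $J$. Take any geodesic for the last pair and declare it free. Now go through the edges of $J$ in turn. In each free arc that meets the current edge, replace the part between the first and last points of intersection by the corresponding part of the edge; the two remaining subarcs stay free. This does not change the length. The result is a geodesic made of boundedly many arcs of $J$ and arcs whose interiors miss $J$.
\end{proof}

\section{Realizing Covering Maps}

We begin with arbitrary metrics. Like the Rapunzel's Combs of \cite{C} and the quasi-Rips complexes of \cite{CSEG}, the construction exploits pairs of points at distance just below $\eps$. We use such pairs to cone off the whole covering space from one small ball.

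\begin{proof}[Proof of Theorem \ref{all}]
We may assume that the deck group $G$ is nontrivial. Take a geodesic metric $d$ on $X$, lift it to $Y$, and rescale so that $d(y,gy)\geq100$ for all $y$ and all $g\neq1$. Fix $y_0\in Y$, let $t(y)=\dist(y,Gy_0)$, and put
\[
B=B(y_0,1),\qquad A=\{y:5<d(y,y_0)<7\},\qquad V=\{y:d(y,gy_0)>5\text{ for all }g\neq1\}.
\]
The open set $V$ contains $B(y_0,7)$ and every translate of $A$.

Cover $X$ by finitely many balls of radius $\frac15$ and lift them to balls in $Y$. Let $\mathcal O$ be the countable family of nonempty intersections of these lifts with $V$ and with the sets $gA$. Only finitely many sets $p(O)$ occur, and $X$ has no isolated points. So there are nonempty open sets $W_O\subset O$, for $O\in\mathcal O$, whose projections to $X$ are pairwise disjoint.

Call a pair $P=\{O,O'\}$, possibly with $O=O'$, \textit{close} if $\dist(O,O')<1$ or both sets lie in one translate of $A$. Choose pairwise disjoint nonempty open sets $B_P\subset B$, one for each close pair. Let $\sim$ be the smallest symmetric $G$-invariant relation on $Y$ such that
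\begin{enumerate}
\item[(a)] $y\sim y'$ if $d(y,y')<2$;
\item[(b)] $y\sim y'$ if $y,y'\in A$;
\item[(c)] $b\sim w$ if $b\in B_P$ and $w\in W_O$ for some close pair $P$ containing $O$.
\end{enumerate}
This relation is open. For a close pair, $O\cup O'$ has diameter at most $14$, and any two of its points are related. Chains and homotopies for $\sim$ are defined as usual.

\textit{Step 1: a chain of three steps cannot join $y$ to $gy$ unless $g=1$.} Call a step \textit{long} if it is a translate of a pair in (c) with $t(w)>5$. All other steps have length at most $14$, so we may assume that the chain has a long step. Extend the chain periodically. After shifting, reversing and translating, it has the form
\[
b\sim w\sim u\sim gb,\qquad b\in B_P,\quad w\in W_O,\quad P=\{O,O'\},\quad t(w)>5.
\]

Suppose $t(u)\leq3$. Then $w\sim u$ is of type (c), so $u\in hB$ and $w\in hW_{O''}$ for some $h$ and $O''$. Disjointness of the projections gives $O''=O$, and hence $h=1$. The step $u\sim gb$ is not long, so $d(b,gb)\leq16$.

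Suppose instead $t(u)>3$. Then $u\sim gb$ is of type (c), and disjointness of the sets $B_P$ gives $u\in g(O\cup O')$. The step $w\sim u$ is not long, so $d(w,gw)\leq28$. In both cases $g=1$.

\textit{Step 2: every $\sim$-loop is null.} Call a chain $v_0,\dots,v_m$ in $V$ \textit{fine} if any two consecutive points are less than $1$ apart or lie in one translate of $A$. For such a chain choose $O_j\in\mathcal O$ containing $v_j$, with $O_j\subset gA$ whenever $v_j\in gA$, and choose $w_j\in W_{O_j}$. Each pair $P_j=\{O_{j-1},O_j\}$ is close, so the chain is homotopic to $v_0,w_0,\dots,w_m,v_m$. Insert a point $b_j\in B_{P_j}$ between $w_{j-1}$ and $w_j$. Any two points of $B$ are related, so we may then remove $w_1,\dots,w_{m-1}$ to obtain
\begin{equation}\label{cone}
v_0,w_0,b_1,\dots,b_m,w_m,v_m.
\end{equation}
For a loop we take $w_m=w_0$, and (\ref{cone}) is null. Thus all fine loops, and all their translates, are null.

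Now consider a chain with steps shorter than $1$ and endpoints in $V$. Each maximal part of it outside $V$ is preceded and followed by points of some $gA$. With these two points it forms a translate of a fine loop, so it may be deleted. Hence the chain is homotopic to a fine chain. In particular, any two points of $V$ are joined by a fine chain, and every loop at $y_0$ with steps shorter than $1$ is null.

It remains to refine each step to steps shorter than $1$. For (a), subdivide a geodesic. A step (b), together with two radial chains to $y_0$, is a fine loop. For a step $b\sim w$ in (c), take a fine chain from $w$ to $y_0$. After repeating its first point, we may choose $O_0=O$ and $w_0=w$ in (\ref{cone}). Since $w_m\in B$, the step followed by this chain is homotopic to a chain in $B$. So the step is homotopic to a chain of steps of types (a) and (b).

\textit{Step 3: the metric.} Let $E\subset X\times X$ be the image of $\sim$. It is open and symmetric, and contains all pairs with $d<2$. Let $\rho(x,x')$ be the distance from $(x,x')$ to the complement of $E$, in the sum metric on $X\times X$, and put
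\[
D=\max\{\min\{d,1\},\,2-\rho\}.
\]
Then $D\leq2$, with strict inequality exactly on $E$. Since $\rho\geq2-d$, we have $D=d$ wherever $d\leq1$. The inequality $D(x,z)\leq D(x,y)+D(y,z)$ is clear if both terms on the right are at least $1$. Otherwise it follows because $D$ is $1$-Lipschitz for $d$ in each variable. So $D$ is a compatible metric.

Take $\eps=2$. By Step 1, the $\eps$-chains of $(X,D)$ lift uniquely to $\sim$-chains from a given initial point, and basic moves lift to basic moves. Sending a chain to the endpoint of its lift therefore defines a map $X_\eps\to Y$ over $X$. It is onto because $Y$ is connected, and one-to-one by Step 2. It carries small balls onto small balls, so it is a homeomorphism.
\end{proof}

We turn to geodesic metrics.

\begin{definition}\label{splicedef}
Let $N$ be a normal subgroup of $\pi_1(X)$, and let $R$ be a set of cycles of a finite connected graph $\Gamma\subset X$. We say that $R$ can be spliced out of $N$ if, for some $k\geq1$, there are $r_1,\dots,r_k\in R$ and cycles $c_1,\dots,c_k$ of $\Gamma$ not in $N$ such that every edge lies in at least as many of the $r_i$ as of the $c_i$. Repetitions are allowed in both lists.
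\end{definition}

\begin{lemma}\label{model}
Let $X$ be compact, geodesic and semilocally simply connected. There is a finite connected graph $\Gamma\subset X$, with edge lengths linearly independent over $\mathbb Q$, such that each subgroup $N(L)$ is the normal closure in $\pi_1(X)$ of the cycles of $\Gamma$ shorter than some number $L'$.
\end{lemma}

\begin{proof}
Choose one value of $L$ for each of the finitely many subgroups. By the Arzel\`a--Ascoli Theorem, the loops shorter than $L$ lie in finitely many free homotopy classes. Represent each class by a broken geodesic shorter than $L$, with pieces so short that their homotopy classes depend only on their endpoints. By Lemma \ref{graph}, all these loops may be taken to lie in one geodesic graph $\Gamma$. Its cycles shorter than $L$ normally generate $N(L)$. Decrease each $L$ slightly to a number $L'$ that is not the length of a cycle, and then perturb the edge lengths.
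\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $N=N(L)$ for a geodesic metric, let $R$ consist of the cycles shorter than $L'$ in Lemma \ref{model}. A splicing would give $kL'\leq\sum|c_i|\leq\sum|r_i|<kL'$.

Conversely, let $\Gamma$ and $R$ be given, and identify cycles with their indicator functions on the set of edges. Let $P$ be the convex hull of $R$. Let $Q$ be the sum of the nonnegative orthant and the convex hull of the cycles not in $N$. If these rational polyhedra met, they would share a rational point, and clearing denominators would give a splicing. So they are strictly separated by a linear functional with nonnegative coefficients. After a perturbation, we obtain positive edge lengths and $L>0$ such that the members of $R$ are shorter than $L$ and the cycles not in $N$ are longer than $L$. (This is immediate if $P$ or $Q$ is empty.)

Extend the path metric of $\Gamma$ to a geodesic metric $d$ on $X$. Let $d_j$ be the compatible geodesic metric with length element $(1+j\dist(\cdot,\Gamma))\,ds$. The members of $R$ keep their lengths, so $N\subset N(L)$ for every $d_j$.

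Suppose equality fails for every $j$, and choose loops $\gamma_j\notin N$ of $d_j$-length less than $L$. A subsequence converges uniformly to a loop $\gamma$ of $d$-length at most $L$. It is freely homotopic to the late terms of the subsequence, so it is nonconstant and not in $N$. It lies in $\Gamma$, since otherwise the $d_j$-lengths of the $\gamma_j$ would be unbounded. Then $\Gamma$ has a cycle not in $N$ of length at most $L$, a contradiction.
\end{proof}

A \textit{$1$-system} on a surface is a set of distinct homotopy classes of essential simple closed curves with pairwise geometric intersection numbers at most $1$. Aougab and Gaster (\cite{AG}) proved that a $1$-system in genus $g$ has $O(g^2)$ members, improving Greene's bound $O(g^2\log g)$ (\cite{Gr}).

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{surfaces}]
Fix a geodesic metric and take $\Gamma\subset\Sigma$ from Lemma \ref{model}. Call a cycle of $\Gamma$ \textit{new} if it is not in the normal closure, in $\pi_1(\Sigma)$, of the shorter cycles. Each $N(L)$ is normally generated by the new cycles shorter than $L'$. So there are at least as many new cycles as critical values.

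Any two vertices of $\Gamma$ are joined by a unique shortest path in $\Gamma$. If they lie on a new cycle, then so does this path, for otherwise the cycle would be a product of two shorter closed paths. Hence two distinct new cycles meet in a point, in an arc, or not at all, and they can be isotoped to cross at most once. New cycles are essential and pairwise nonhomotopic, so they form a $1$-system. This proves part 2.

A $1$-system can be realized with only transverse double points and at most one crossing for each pair of curves, by perturbing closed geodesics of a metric of constant curvature. The numbers of curves and crossings are bounded in terms of $g$. There are finitely many such configurations up to homeomorphism, which proves part 1.
\end{proof}

\begin{example}
Any two members of a $1$-system on the torus generate $\mathbb Z^2$. So the geodesic $\eps$-covers of the torus are exactly those given by flat metrics: the trivial cover, the plane, and the cylinders corresponding to primitive elements. By Theorem \ref{all}, every other connected cover of the torus is an $\eps$-cover for some non-geodesic metric. $\blacksquare$
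\end{example}

\section{Sparse Spaces}

In this section we show that if subgraphs with many independent cycles are necessarily long, then $\eps$-loops satisfy a linear isoperimetric inequality.

\begin{definition}
A graph is sparse if $|B|\geq\beta(B)-1$ for every finite connected subgraph $B$. A sequence of compact geodesic spaces of uniformly bounded diameter is sparse if every geodesic graph in each of its ultralimits is sparse.
\end{definition}

\begin{theorem}\label{linear}
For each $0<\eps<\frac23$ there is a constant $K$ with the following property. If $(X_i)$ is a sparse sequence, then for all large $i$, every $\eps$-null $\eps$-loop in $X_i$ with $m$ steps has area at most $Km$.
\end{theorem}

The proof needs three lemmas on graphs. The first sorts cells by multiplicity, a device also used in \cite{O} and \cite{BHK}.

\begin{lemma}\label{cover}
Every covering graph of a sparse graph is sparse.
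\end{lemma}

\begin{proof}
Sparsity says that $\psi(B):=|B|+\chi(B)$ is nonnegative for all finite subgraphs. Let $B$ be a finite subgraph of the cover. Let $B_j$ consist of the vertices and edges of the base that have at least $j$ preimages in $B$. Distinct lifts of an oriented edge have distinct initial vertices, so $B_j$ is a subgraph. Then $\psi(B)=\sum_j\psi(B_j)\geq0$.
\end{proof}

For the next two lemmas, fix $L<2$ and a connected sparse graph $H$. Fix also a family of cycles, called \textit{short}, consisting of all cycles of length less than $L$ and some cycles of length exactly $L$. Call a subgraph \textit{full} if its cycle space is spanned by the short cycles that it contains.

\begin{lemma}\label{collapse}
A finite connected full subgraph $A$ becomes simply connected when discs are attached along its short cycles.
\end{lemma}

\begin{proof}
Choose a basis of the cycle space of $A$ that consists of short cycles and has least total length. We claim that for every nonempty subset $S$ of this basis, some edge lies in exactly one member of $S$.

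Suppose not. We may assume that the union $U$ of the members of $S$ is connected. Let $F\geq2$ be their number and $z$ their sum. Every edge of $U$ lies in at least two members, and every edge of $z$ in at least three. Since $\beta(U)\geq F$, sparsity gives
\[
\sum_{f\in S}|f|\ \geq\ 2|U|+|z|\ \geq\ 2(F-1)+|z|.
\]
Fix $f\in S$. The other $F-1$ members are shorter than $2$, so $|z|<|f|$. Write $z$ as an edge-disjoint union of cycles. Since $f$ occurs in the expansion of $z$ in the basis, it occurs in the expansion of one of these cycles. That cycle is short, and exchanging it for $f$ reduces the total length. This contradiction proves the claim.

Attach discs along the basis. By the claim, they can be collapsed one at a time through free edges. What remains is a connected graph of Euler characteristic $1$, that is, a tree.
\end{proof}

The function minimized in the next proof resembles the predimension in Hrushovski's amalgamation method.

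\begin{lemma}\label{closure}
If $H$ is full, then every finite connected subgraph $B$ lies in a finite connected full subgraph $A$ with $|A|\leq C_0(|B|+1)$, where $C_0$ depends only on $L$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(\frac L2,1)$. For a finite connected subgraph $A\supset B$, let $S(A)$ be the span of the short cycles in $A$, and put
\[
\kappa(A)=|A|-\sigma\dim S(A).
\]
Sparsity gives $\kappa(A)\geq(1-\sigma)|A|-1$. So $\kappa$ attains its minimum at some $A$, and $(1-\sigma)|A|\leq|B|+1$.

Suppose $A$ is not full. Since $H$ is full, there are short cycles $f_1,\dots,f_F$ whose sum lies in the cycle space of $A$ but not in $S(A)$. Take $F$ minimal. Then no nonempty subfamily has its sum in $S(A)$. It follows that $A'=A\cup f_1\cup\dots\cup f_F$ is connected and that $\dim S(A')\geq\dim S(A)+F$. Every edge of $A'$ outside $A$ lies in at least two of the $f_j$, so $|A'|\leq|A|+FL/2$. Hence $\kappa(A')<\kappa(A)$, a contradiction.
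\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We will find $C=C(\eps)$ such that, for each $M$ and all large $i$,
\begin{equation}\label{local}
\Area(\gamma)\leq Cm^{3/2}
\end{equation}
for every $\eps$-loop $\gamma$ in $X_i$ with $m\leq M$ steps and area at most $M$.

This suffices. Choose an integer $K_0$ so that $(A/C)^{4/3}\geq2\cdot10^4A$ whenever $A\geq K_0^2/2$. A loop violating the hypothesis of Theorem \ref{papa} for $K_0$ has length and area bounded in terms of $K_0$, and so it contradicts (\ref{local}) when $i$ is large. Applying Theorem \ref{papa} to the universal cover of the Rips complex gives the result with $K=K_0^2$.

Suppose that (\ref{local}), with the constant produced below, fails for some $M$ and for loops $\gamma_i$ with infinitely many $i$. Take a nonprincipal ultrafilter $\omega$ containing these indices. We may assume that the minimal diagrams of the $\gamma_i$ have a common combinatorial type $D$. Their vertices converge to points of the ultralimit $X_\omega$. By Lemma \ref{graph}, the edges of $D$ can be mapped to geodesics, of length at most $\eps$, whose union is a geodesic graph $J$. This graph is sparse.

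Fix a representing sequence for each point of $J$. An $\eps$-loop $\gamma$ in $J$ then determines an $\eps$-loop in $X_i$ for $\omega$-almost every $i$. Let $a(\gamma)\in[0,\infty]$ be the $\omega$-limit of their areas.

\textit{Step 1: short cycles.} Put $L=3\eps$. Call a cycle of $J$ short if its length is less than $L$, or if it is traced exactly once by the boundary of a face of $D$. We claim that if $\gamma$ subdivides a short cycle into $k$ arcs shorter than $\eps$, then
\begin{equation}\label{fill}
a(\gamma)\leq k+16.
\end{equation}
If the length is less than $L$, insert three trisecting points and remove the original $k$ points, leaving a triangle. Otherwise the cycle has three sides of length $\eps$. Pass in $k+6$ moves to the hexagon formed by its corners and midpoints. In $X_i$, six moves replace the representatives of the corners by the actual vertices of the face, and three more remove the midpoints. Again a triangle remains.

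Let $H$ be the cover of $J$ corresponding to the normal closure of the short cycles, and call their lifts short. A cycle of $H$ shorter than $L$ projects injectively, since closed paths of $J$ shorter than $L$ lift to closed paths; so it is short. The graph $H$ is full, and it is sparse by Lemma \ref{cover}. Every face boundary lifts to a closed path in $H$, and hence so does the boundary of $D$. Define $a$ on $\eps$-loops of $H$ by projecting them to $J$.

\textit{Step 2: for an $\eps$-loop $\gamma$ in $H$ with $m$ steps, $a(\gamma)$ is bounded in terms of $m$ and $\eps$ alone.} Make the points of $\gamma$ vertices, and join consecutive points by geodesics to form a closed path $c$. By Lemma \ref{closure}, $c$ lies in a connected full subgraph $A$ with
\begin{equation}\label{betti}
\beta(A)-1\leq|A|\leq C_0(m+1).
\end{equation}
We may assume that every leaf of $A$ is a point of $\gamma$. Then $A$ has a simplicial structure in which the points of $\gamma$ are vertices, all edges are shorter than $\eps$, and the number of edges is bounded in terms of $m$ and $\eps$.

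By Lemma \ref{collapse}, attaching discs along short cycles makes $A$ simply connected. There are boundedly many combinatorial possibilities for this $2$-complex and the edge loop $c$. So $c$ bounds a diagram with boundedly many discs. The loop $\gamma$ differs from the vertex sequence of $c$ by boundedly many moves, and (\ref{fill}) gives the bound.

\textit{Step 3: long loops have shortcuts.} Let $m\geq200$. Suppose that any two points of $\gamma$ separated by at least $m/5$ steps in both directions are at distance at least $m\eps/100$. Cut $c$ into four consecutive paths $\alpha_1,\dots,\alpha_4$, each with at least $m/5$ steps. Opposite paths are at distance at least $h=(m/100-1)\eps$. As in the proof of Besicovitch's inequality, consider the map
\[
\Phi=\bigl(\min\{h,\dist(\cdot,\alpha_1)\},\ \min\{h,\dist(\cdot,\alpha_2)\}\bigr):H\to[0,h]^2.
\]
It sends $c$ once around the boundary of the square.

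Modulo $2$, $c$ is a sum of at most $\beta(A)$ short cycles. For almost every point of the square, the image of one of these cycles has odd winding number about that point. Each such image lies in a square of side $L/2<1$. Hence $h^2\leq\beta(A)$, and (\ref{betti}) gives $m\leq m_0$ for some $m_0=m_0(\eps)\geq200$.

So if $m>m_0$, there is an $\eps$-chain of at most $m/50$ steps that cuts $\gamma$ into loops with at most $(s+\frac1{50})m$ and $(1-s+\frac1{50})m$ steps, where $\frac15\leq s\leq\frac12$. On this interval,
\[
\bigl(s+\tfrac1{50}\bigr)^{3/2}+\bigl(1-s+\tfrac1{50}\bigr)^{3/2}<1.
\]
Induction on $m$, starting from Step 2, gives $a(\gamma)\leq C'm^{3/2}$ with $C'=C'(\eps)$.

Finally, if $D$ has $m$ boundary steps, then its boundary vertices and the midpoints between them form an $\eps$-loop in $H$ with $2m$ steps. The corresponding loop in $X_i$ differs from $\gamma_i$ by at most $3m$ moves. So (\ref{local}) holds for $\omega$-almost every $i$ with $C=3C'+3$, a contradiction.
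\end{proof}

\section{Random Graphs and Surfaces}

Let $X$ be drawn from either model in Theorem \ref{random}, and put $\lambda=\log_q n$. For graphs we compute in the configuration model. This suffices, since the probability that it produces a simple graph is bounded below.

\begin{lemma}\label{distance}
Fix $\delta>0$. With high probability, for every $x\in X$, the complement of $B(x,(1+\delta)\lambda)$ has at most the fraction $n^{-\delta/2}$ of the total measure. In particular, $\diam X\leq3\lambda$ with high probability.
\end{lemma}

\begin{proof}
For graphs the diameter is $(1+o(1))\lambda$ (\cite{BV}). For surfaces we use a standard spectral argument. With high probability the systole is at least $1/\lambda$ (\cite{M}), and the first nonzero Laplace eigenvalue is at least $\frac14-o(1)$ (\cite{AM}, \cite{HMT}). For $r=(1+\delta)\lambda-1$, the operator $T$ of averaging over circles of radius $r$ therefore has norm at most $n^{o(1)}e^{-r/2}$ on functions of mean zero.

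Let $f$ be the multiple of the indicator function of $B(x,1)$ with integral $1$. The systole bound gives $\|f\|_2=n^{o(1)}$. Let $v=4\pi(n-1)$ be the area of $X$, and $v'$ the area of the complement in question. Since $Tf$ vanishes on that complement,
\[
v'/v^2\leq\|Tf-1/v\|_2^2\leq n^{o(1)}e^{-r}.
\]
Thus $v'/v\leq n^{-\delta+o(1)}$.
\end{proof}

A \textit{core} in a graph is a connected subgraph with no leaves and negative Euler characteristic, and its \textit{size} is its length. A \textit{core} in a surface is a component of the complement of a nonempty union of disjoint simple closed geodesics, and its size is half its boundary length. A geodesic that bounds it on both sides is counted twice.

\begin{lemma}\label{cores}
For fixed $b\geq1$ and $s>0$, the expected number of cores with Euler characteristic $-b$ and size at most $s\lambda$ is at most $n^{s-b+o(1)}$.
\end{lemma}

\begin{proof}
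First consider graphs, and let $M=O(\lambda)$. A connected leafless graph $J$ with Betti number $\beta\geq1$ and at most $M$ edges is built from a vertex by adding $\beta$ paths. Each path is specified by its initial vertex, its length and its terminal vertex. So there are at most $M^{3\beta}$ such graphs. If $J$ has $v$ vertices, its vertices and half-edges can be placed in at most $n^v(q+1)^vq^{2|J|-v}$ ways. Each placement occurs with probability $(1+o(1))((q+1)n)^{-|J|}$. Hence, for $m\leq M$, the expected number of connected leafless subgraphs with Betti number $\beta$ and at most $m$ edges is at most
\begin{equation}\label{count}
2M^{3\beta}\,n^{1-\beta}q^{m}.
\end{equation}

For surfaces we use Mirzakhani's integration formula and two standard estimates for Weil--Petersson volumes (\cite{M}, \cite{NWX}):
\[
V_{g,k}(x_1,\dots,x_k)\leq e^{(x_1+\dots+x_k)/2}\,V_{g,k},\qquad
\sum\ \prod_jV_{g_j,k_j}=O(n^{-b}\,V_{n,0}).
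\]
In the second, the $k_j$ are fixed and the sum is over genera with $\sum_j(2g_j-2+k_j)=2n-2-b$. There are boundedly many topological types of core, and boundedly many ways to distribute its boundary curves among the complementary components. The volume polynomial of the core and the integration over lengths contribute $\lambda^{O(1)}$. The complementary components have total boundary length at most $2s\lambda$, so they contribute $O(e^{s\lambda}n^{-b}V_{n,0})$. Dividing by $V_{n,0}$ gives the result.
\end{proof}

\begin{lemma}\label{sparse}
Fix $k\geq0$, and mark $k$ independent uniformly random points of $X$. There are events $\mathcal E_n$, of probability tending to $1$, with the following property. Take any sequence of marked spaces from these events, with $n\to\infty$, and divide their metrics by $\lambda$. Then the sequence is sparse. In each ultralimit the marked points are at mutual distance at most $1$, and every geodesic graph $J$ containing all of them satisfies
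\begin{equation}\label{marked}
|J|\geq\beta(J)+k-2.
\end{equation}
\end{lemma}

\begin{proof}
We assume, as we may, that surfaces have systole at least $1/\lambda$. For a core $Y$ of bounded Euler characteristic and size $O(\lambda)$, let $Y^+$ be its $\sqrt\lambda$-neighborhood. Then $Y^+$ is covered by $n^{o(1)}$ unit balls, and $X$ by $n^{1+o(1)}$ unit balls. A ball of radius $r$ is covered by $O(q^r)$ unit balls, and each unit ball has probability $O(1/n)$.

A minimal forest joining the marked points to $Y^+$ has boundedly many roots, leaves and branch points. Choose unit balls containing these points and the marked points successively, starting from the roots. This shows that, given $X$ and $Y$, the probability that there is such a forest of length at most $h\lambda$ is at most $n^{h-k+o(1)}$. Likewise, the probability that the marked points lie on a tree of length at most $h\lambda$ is at most $n^{1+h-k+o(1)}$.

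Fix $\delta>0$ and $b_0$, and apply these estimates and Lemma \ref{cores} on a finite grid of values of $s$ and $h$. With high probability the following hold for all cores $Y$ with $b=-\chi(Y)\leq b_0$:
\begin{enumerate}
\item[(i)] $\size(Y)\geq(b-\delta)\lambda$;
\item[(ii)] $\size(Y)+|T|\geq(b+k-\delta)\lambda$ for every forest $T$ joining the marked points to $Y^+$.
\end{enumerate}
Also with high probability,
\begin{enumerate}
\item[(iii)] every tree containing the marked points has length at least $(k-1-\delta)\lambda$;
\item[(iv)] $\diam X\leq3\lambda$, and the marked points are at mutual distance at most $(1+\delta)\lambda$.
\end{enumerate}
Let $\mathcal E_n$ be the event that all of this holds, with $\delta\to0$ and $b_0\to\infty$ sufficiently slowly.

Let $J$ be a geodesic graph in an ultralimit of rescaled spaces $X_n$ from these events. The following statements hold for almost every $n$ with respect to the ultrafilter. Subdivide $J$ finely, making any marked points vertices, and choose representatives of the vertices in $X_n$. Join them as in Lemma \ref{graph}, and connect any marked points of $J$ to their representatives. This gives a map $\iota_n:J\to B_n$, where $B_n\subset X_n$ is a geodesic graph with boundedly many edges and unscaled length at most $(|J|+o(1))\lambda$.

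If the subdivision is fine enough, $\iota_n$ has a left homotopy inverse defined on a neighborhood of $B_n$ of fixed rescaled radius. To construct it, embed $J$ in $\mathbb R^3$ as a neighborhood retract. Average the vertices of $J$ using a partition of unity subordinate to small balls about their representatives, and then retract to $J$.

Suppose $\beta(J)\geq2$. We claim that there is a core $Y$, with $-\chi(Y)$ bounded and at least $\beta(J)-1$, such that in the unscaled metric
\begin{equation}\label{size}
\size(Y)+|B_n\setminus Y^+|\leq|B_n|+o(\lambda).
\end{equation}
For graphs, obtain $Y$ by pruning the leaves of $B_n$.

For surfaces, let $Z$ be a thin regular neighborhood of $B_n$ together with its complementary discs. These discs lie in geodesic polygons with boundedly many sides, so they stay within a bounded distance of $B_n$. The left inverse is therefore defined on $Z$, and $\pi_1(Z)$ maps onto $\pi_1(J)$. Since $\chi(Z)$ is bounded and $n$ is large, $Z$ has nonempty boundary. Thus $-\chi(Z)\geq\beta(J)-1$, and the interior of $Z$ is isotopic to a core $Y$.

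Lift $B_n$ to the cover corresponding to $\pi_1(Y)$, and apply the nearest point projection to its convex core. The projection is $1$-Lipschitz, and on the part lying over the complement of $Y^+$ it contracts lengths by a factor of at least $\cosh\sqrt\lambda$. The projected graph still carries $\pi_1(Y)$. The boundary of $Y$ is at most twice as long as such a graph, as one sees from a regular neighborhood. This proves (\ref{size}).

Now (i) and (\ref{size}) give $|J|\geq\beta(J)-1$. If $J$ contains the marked points, they are joined to $Y^+$ by a forest in the closure of $B_n\setminus Y^+$, and (ii) gives $|J|\geq\beta(J)-1+k$. If instead $\beta(J)\leq1$, then the sparsity inequality is trivial and (\ref{marked}) follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
First let $c>2$, and choose $\delta>0$ with $2(1+\delta)<c$. By Lemma \ref{distance}, $\pi_1(X)$ is generated by loops of length at most $7\lambda$. Subdivide such a loop into $O(\lambda)$ arcs of length at most $1$. By the same lemma, some point is within $(1+\delta)\lambda$ of all the subdivision points. Coning from it expresses the loop in terms of loops shorter than $c\lambda$. So the group is trivial.

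Now let $c<2$. Divide the metric by $\lambda$ and put $\eps=c/3$, so that the group is $G=\pi_\eps(X)$. By Lemma \ref{sparse} and Theorem \ref{linear}, with high probability every $\eps$-null loop with $m$ steps has area at most $Km$. The geodesic space $X_\eps$ then satisfies a linear isoperimetric inequality, so it is Gromov hyperbolic with a constant depending only on $\eps$ (\cite[III.H.2.9]{BH}). Thus $G$ is word hyperbolic.

If $G$ is finite, it has an orbit of diameter bounded in terms of the hyperbolicity constant (\cite[III.$\Gamma$.3]{BH}). Since $\diam X\leq3$, we then have $\diam X_\eps\leq C_1$ for some $C_1=C_1(\eps)$. Fix an integer $k>C_1+4$. It suffices to show that there is no sequence of spaces from the events $\mathcal E_n$, with $k$ marked points, for which $G$ is always finite.

In such a sequence, join the marked points in order by geodesics. Close up this path by one of length at most $C_1$, chosen so that the resulting loop lifts to a loop in $X_\eps$. Subdividing gives an $\eps$-null $\eps$-loop through the marked points with boundedly many steps, and hence with bounded area. Pass to an ultralimit of the diagrams, as in the proof of Theorem \ref{linear}. We obtain a closed path $\gamma$ in a geodesic graph that passes through the marked points, has length at most $k+C_1$, and is a sum modulo $2$ of cycles $f_1,\dots,f_F$ of length at most $c$.

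Take $F$ minimal. Then the $f_j$ are independent and $J=\gamma\cup f_1\cup\dots\cup f_F$ is connected. Together, $\gamma$ and the $f_j$ traverse each edge of $J$ at least twice. By (\ref{marked}),
\[
F+k-2\ \leq\ |J|\ \leq\ \tfrac12(cF+k+C_1)\ \leq\ F+\tfrac12(k+C_1).
\]
This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{surfaces}]
Fix $0<\theta<\min\{\eta,1\}$. Let $X$ be a random cubic graph on $n=2g-2$ vertices, so that $q=2$, and put $\ell=\lfloor(2-\theta)\lambda\rfloor$.

The expected number of cycles with $\ell$ edges is $(1+o(1))q^\ell/2\ell$, and the expected number of ordered pairs of disjoint ones is asymptotic to its square. A graph with Betti number $\beta$ has at most $2^\beta$ cycles. So by (\ref{count}), the expected number of pairs of distinct intersecting $\ell$-cycles is at most $q^{2\ell}n^{-1+o(1)}$. By Chebyshev's inequality, with high probability there are $(1+o(1))q^\ell/2\ell$ cycles with $\ell$ edges.

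Give the edges lengths in $[1,1+\frac1n]$ that are linearly independent over $\mathbb Q$. Call an $\ell$-cycle $r$ \textit{bad} if $r\in N(|r|)$. Changing metrics by bi-Lipschitz factors tending to $1$ does not change ultralimits. We may therefore apply Theorem \ref{linear} with $\eps=(2-\theta)/3$, rescaling so that $|r|=3\eps$. It follows that with high probability every bad cycle, subdivided into four equal arcs, has area at most $4K$.

Replace the edges of its diagram by geodesics. Each triangle gives a closed path shorter than $r$, and so does each of the four arcs together with its chord. Thus $r$ is a sum modulo $2$ of other cycles with at most $\ell$ edges, whose union has at most $M=O(\lambda)$ edges.

Take a minimal such family, with $F\geq2$ members. Its union is connected and leafless, contains $r$, and has Betti number $\beta\geq F$. It has at most $(F+1)\ell/2\leq(\beta+1)\ell/2$ edges. By (\ref{count}), the expected number of cycles lying in such subgraphs is at most
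\[
\sum_{\beta\geq2}2^{\beta+1}M^{3\beta}n^{1-\beta}q^{(\beta+1)\ell/2}
\ \leq\ q^\ell\sum_{\beta\geq2}2^{\beta+1}M^{3\beta}n^{-\theta(\beta-1)/2}
\ =\ q^\ell n^{-\theta/2+o(1)}.
\]
So with high probability $n^{2-\theta-o(1)}$ of the $\ell$-cycles are not bad. For each of them $|r|/3$ is a critical value, and these values are distinct. Hence, for large $g$, there is a connected cubic metric graph $\Gamma$ with $2g-2$ vertices and at least $g^{2-\eta}$ critical values.

Glue hyperbolic pairs of pants in the pattern of $\Gamma$, giving the cuff corresponding to an edge $a$ the length $\exp(-t|a|/2)$. The result is a closed orientable hyperbolic surface $S_t$ of genus $g$. As $t\to\infty$, the standard collar about this cuff has total width $t|a|+O(1)$ and bounded circumference, while the components of the complement of the collars have bounded diameter. So $S_t$, with its metric divided by $t$, converges to $\Gamma$ in the Gromov--Hausdorff sense. For large $t$ it therefore has at least as many critical values as $\Gamma$.
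\end{proof}

\end{document}
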